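# A short proof of self-adjointness for particle creation at a point source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampart, Schmidt, Teufel and Tumulka showed that an interior–boundary condition defines an essentially self-adjoint Hamiltonian for bosons created at a point of $\mathbb R^3$. We give a short, elementary proof of their theorem, on their domain. An inclusion–exclusion formula removes the singularities, after which only the one-particle Green identity is needed. The proof also gives self-adjointness at zero rest energy. It avoids a many-particle Green identity from the original argument, which we show to be false in the generality stated. We also answer the authors' question whether one of their domain conditions is redundant: it is not.

## 1. Introduction

### The theorem

Let $\Omega_n=(\mathbb R^3\setminus\{0\})^n$. We write $\Delta$ for the distributional Laplacian on $\Omega_n$, and $\widetilde\Delta$ for the one on all of $\mathbb R^{3n}$. Put
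$$D_n=\{\psi\in L^2(\mathbb R^{3n}):\Delta\psi\in L^2\},$$
which is complete in the graph norm. For $n=0$ put $D_0=\mathbb C$ and $\Delta=0$. For $\psi\in D_n$, $n\ge1$, the boundary values are
$$A\psi=\frac1{4\pi}\lim_{r\to0}\partial_r\Big(r\int_{S^2}\psi(r\omega,\cdot)\,d\omega\Big),\qquad B\psi=-4\pi\lim_{r\to0}r\,\psi(r\omega,\cdot).\tag{1}$$
Section 2 shows that these limits exist in $H^{-2}(\Omega_{n-1})$, the dual of $H_0^2(\Omega_{n-1})$.

The Fock space $\mathfrak F$ consists of the sequences $\psi=(\psi_n)_{n\ge0}$ of symmetric functions $\psi_n\in L^2(\mathbb R^{3n})$ with
$$\|\psi\|^2=\sum_n\|\psi_n\|^2/n!<\infty .$$
Inner products are antilinear in the first argument. Fix $g,E_0\in\mathbb R$ and let $L=-\Delta+nE_0$ on $D_n$. On sequences with $\psi_n\in D_n$ define
$$(L\psi)_n=L\psi_n,\qquad(A\psi)_n=A\psi_{n+1},\qquad(B\psi)_n=B\psi_{n+1},\qquad H=L+gA .$$
Let $H_{\rm IBC}$ be the restriction of $H$ to
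$$D_{\rm IBC}=\{\psi\in\mathfrak F:\ \psi_n\in D_n\text{ for all }n,\quad H\psi\in\mathfrak F,\quad A\psi\in\mathfrak F,\quad B\psi=g\psi\}.$$
This is exactly the operator of [1]. Our $D_n$ is their $D(\Delta_n^*)$, and the unitary rescaling $\psi_n=\sqrt{n!}\,\psi^{(n)}$ removes their factors $\sqrt{n+1}$.

**Theorem.** *For all $g,E_0\in\mathbb R$, the operator $H_{\rm IBC}$ is essentially self-adjoint. If $E_0\ge0$, it is self-adjoint on $D_{\rm IBC}$, and $H_{\rm IBC}\ge g^2\sqrt{E_0}/4\pi$.*

### Previous work

Yafaev [2] treated the model with at most one particle. Lampart, Schmidt, Teufel and Tumulka [1, Theorem 1] obtained the theorem above, with self-adjointness on $D_{\rm IBC}$ only for $E_0>0$. All references to [1] are to the arXiv version dated 25 April 2017; I have not compared it with the journal version.

Later work constructs related Hamiltonians on parametrized domains, such as $(1-G)^{-1}D(H_0)$ for a suitable operator $G$ and the free Hamiltonian $H_0$, or a Weyl transform of such a domain [3, 4, 5, 7, 8]. The abstract framework [6] assumes that the maximal operator is self-adjoint on $\ker B$. To deduce the theorem from these results, one would still have to identify their operators with the one defined by the local limits (1). To my knowledge, the proof in [1] is the only previous proof for $D_{\rm IBC}$.

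### What is new

The proof in [1] first establishes symmetry on all of $D_{\rm IBC}$, through a general Green identity on $\Omega_n$. We skip that step. If $H_{\mathcal E}$ is the restriction of $H$ to the span of the coherent vectors in $D_{\rm IBC}$, we prove
$$H_{\mathcal E}\subset H_{\rm IBC}\subset H_{\mathcal E}^*=\overline{H_{\mathcal E}},\tag{2}$$
and symmetry follows. The key is Lemma 2: the condition $B\psi=g\psi$ forces each $\Delta_{x_j}\psi_n$ separately to lie in $L^2$.

| Task | In [1] | Here |
|---|---|---|
| $B\phi=0$ implies $\phi\in H^2$ | Hörmander's half-space theorem, an induction over radial projections, Svendsen's density results | One cutoff |
| Symmetry | A general $n$-particle Green identity | Inclusion–exclusion and the one-particle identity |
| Essential self-adjointness | Dressing, then Kato–Rellich or Nelson's commutator theorem, depending on the sign of $E_0$ | Explicit solutions of the Schrödinger equation, for all $E_0$ at once |

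The proof occupies Sections 2–4. It uses only textbook facts about distributions, Sobolev spaces and symmetric operators, and no result of [1].

Several ingredients are borrowed. Coherent vectors and the Weyl transformation are used in [1] and are classical for van Hove Hamiltonians [9]. The one-particle facts are classical [10], and the slicing in Section 2 follows the appendix of [1]. The statement of Lemma 1 is from [1, Proposition 7]. Step 2 is Nelson's invariant-domain argument [11, §VIII.4].

Section 5, which the proof does not use, shows that $E_0\ge0$ is sharp and that the condition $A\psi\in\mathfrak F$ cannot be dropped. It also gives a counterexample to the general Green identity of [1].

## 2. Boundary values

**One particle.** For $\gamma>0$ let $f_\gamma(x)=-e^{-\gamma|x|}/(4\pi|x|)$. Then $\widetilde\Delta f_\gamma=\gamma^2f_\gamma+\delta$, so
$$\langle f_\gamma,(\Delta-\gamma^2)u\rangle=u(0)\qquad(u\in H^2(\mathbb R^3)).\tag{3}$$
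If $w\in D_1$, then $\widetilde\Delta w-\Delta w$ lies in $H^{-2}(\mathbb R^3)$ and is supported at $0$. Its Fourier transform is a polynomial $p$ with $p/(1+|k|^2)\in L^2$, hence a constant. So this distribution equals $c\delta$, and $\widetilde\Delta(w-cf_\gamma)\in L^2$. Thus
$$D_1=H^2(\mathbb R^3)\dotplus\mathbb Cf_\gamma .$$
The sum is topological, since $H^2$ is closed in $D_1$.

For $u\in H^2$ let $U(r)=\frac r{4\pi}\int u(r\omega)\,d\omega$. Then $U''(r)=\frac r{4\pi}\int\Delta u(r\omega)\,d\omega$, and therefore
$$|U'(r)-U'(s)|\le|r-s|^{1/2}\|\Delta u\|,\qquad U'(0)=\lim_{r\to0}U(r)/r=u(0).$$
Also $|ru(r\omega)|\le Cr\|u\|_{H^2}$. Hence the derivative and the limits in (1) exist, uniformly on bounded subsets of $D_1$. They give the continuous functionals
$$A(u+cf_\gamma)=u(0)+\frac{c\gamma}{4\pi},\qquad B(u+cf_\gamma)=c .\tag{4}$$
Checking on the two summands with (3) yields Green's identity
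$$\langle w,\Delta z\rangle-\langle\Delta w,z\rangle=\overline{Bw}\,Az-\overline{Aw}\,Bz\qquad(w,z\in D_1).\tag{5}$$

**Several particles.** For $\psi\in L^2(\mathbb R^{3n})$ and $\eta\in L^2(\mathbb R^{3n-3})$ define the slice
$$\psi^\eta(x)=\int\overline{\eta(y)}\,\psi(x,y)\,dy .$$
If $\psi\in D_n$ and $\eta\in C_c^\infty(\Omega_{n-1})$, testing against product functions gives
$$\Delta\psi^\eta=(\Delta\psi)^\eta-\psi^{\Delta\eta}.\tag{6}$$
So $\|\psi^\eta\|_{D_1}\le C\|\psi\|_{D_n}\|\eta\|_{H^2}$. By the uniformity just noted, the limits (1) exist in the norm of $H^{-2}(\Omega_{n-1})$. The resulting maps $A,B:D_n\to H^{-2}(\Omega_{n-1})$ are continuous, and
$$\langle\eta,A\psi\rangle=A\psi^\eta,\qquad\langle\eta,B\psi\rangle=B\psi^\eta .\tag{7}$$

Call $\psi\in L^2(\mathbb R^{3n})$ *separately regular* if $\Delta_{x_j}\psi\in L^2$ for every $j$, with derivatives taken on $\Omega_n$. Functions in $H^2(\mathbb R^{3n})$ or in $D_1$ are separately regular. So are sums and tensor products of separately regular functions.

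For separately regular $\psi$ we have
$$\Delta\psi^\eta=(\Delta_{x_1}\psi)^\eta,\tag{8}$$
so $\eta\mapsto\psi^\eta$ is bounded from $L^2$ to $D_1$. It follows that $A\psi,B\psi\in L^2$ and, by density, that (7) and (8) hold for every $\eta\in L^2$.

## 3. The boundary condition implies separate regularity

Fix a real $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near $0$, and write $\chi_\sigma(x)=\chi(x/\sigma)$.

**Lemma 1.** *If $\phi\in D_n$ is symmetric and $B\phi=0$, then $\phi\in H^2(\mathbb R^{3n})$.*

*Proof.* Let $T=\widetilde\Delta\phi-\Delta\phi\in H^{-2}(\mathbb R^{3n})$. For $\eta\in C_c^\infty(\Omega_{n-1})$, equations (4) and (7) give $\phi^\eta\in H^2(\mathbb R^3)$. By (6),
$$\langle u\otimes\eta,T\rangle=\langle\Delta u,\phi^\eta\rangle-\langle u,\Delta\phi^\eta\rangle=0\qquad(u\in C_c^\infty(\mathbb R^3)).$$
So $T$ vanishes on $\mathbb R^3\times\Omega_{n-1}$. By symmetry, $T$ is supported in the set where at least two of the $x_j$ vanish. The function
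$$\theta_\sigma=\prod_{i<j}\big(1-\chi_\sigma(x_i)\chi_\sigma(x_j)\big)$$
is zero near that set.

Let $\zeta\in C_c^\infty(\mathbb R^{3n})$. As $\sigma\to0$, the derivatives of $(1-\theta_\sigma)\zeta$ of order at most two are $O(\sigma^{-2})$, and its support has measure $O(\sigma^6)$. Its $H^2$ norm is therefore $O(\sigma)$, and
$$\langle\zeta,T\rangle=\langle(1-\theta_\sigma)\zeta,T\rangle\to0 .$$
Hence $T=0$. So $\widetilde\Delta\phi\in L^2$, which means $\phi\in H^2$. ∎

**Lemma 2.** *Let $\psi_m\in D_m$ be symmetric for $0\le m\le n$, with $B\psi_m=g\psi_{m-1}$ for $1\le m\le n$. Then $\psi_n$ is separately regular.*

*Proof.* We use induction on $n$; the case $n=0$ is trivial. For $I\subset\{1,\dots,n\}$ put
$$t_I(x)=\psi_{n-|I|}\big((x_j)_{j\notin I}\big)\prod_{i\in I}gf_1(x_i),\qquad\qquad\phi=\sum_I(-1)^{|I|}t_I .\tag{9}$$
Each $t_I$ lies in $D_n$, because $\Omega_n$ is a product set. The sum $\phi$ is symmetric.

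Suppose $1\notin I$. By (7) with product test functions, $B$ acts only on the factor containing $x_1$. Hence
$$Bt_I=g\,\psi_{n-|I|-1}\big((x_j)_{j\notin I\cup\{1\}}\big)\prod_{i\in I}gf_1(x_i)=Bt_{I\cup\{1\}} .$$
The first equality is the boundary condition, and the second is $Bf_1=1$. So the terms of $B\phi$ cancel in pairs, and $\phi\in H^2$ by Lemma 1.

For $I\ne\emptyset$, the function $t_I$ is separately regular by the induction hypothesis. Therefore so is
$$\psi_n=t_\emptyset=\phi-\sum_{I\ne\emptyset}(-1)^{|I|}t_I .\qquad∎$$

## 4. Proof of the theorem

For $w\in L^2(\mathbb R^3)$ let $\varepsilon(w)=(w^{\otimes n})_{n\ge0}\in\mathfrak F$ be the coherent vector. It satisfies
$$\langle\varepsilon(w),\varepsilon(z)\rangle=e^{\langle w,z\rangle}.\tag{10}$$
The map $\varepsilon:L^2\to\mathfrak F$ is continuously differentiable, because the derivative of its $n$th term has norm at most $n\|w\|^{n-1}/\sqrt{n!}$. The derivative is given by the product rule:
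$$(\varepsilon'(w)z)_n=\sum_{j=1}^n w^{\otimes(j-1)}\otimes z\otimes w^{\otimes(n-j)} .$$
Consequently, for $w\in D_1$,
$$L\varepsilon(w)=\varepsilon'(w)Lw,\qquad A\varepsilon(w)=(Aw)\,\varepsilon(w),\qquad B\varepsilon(w)=(Bw)\,\varepsilon(w).\tag{11}$$

Let
$$M=\{w\in D_1:Bw=g\}=gf_\gamma+H^2,\qquad\mathcal E=\operatorname{span}\varepsilon(M).$$
These sets depend on neither $\gamma$ nor $E_0$. By (11), $\mathcal E\subset D_{\rm IBC}$. Put $H_{\mathcal E}=H|_{\mathcal E}$.

The space $\mathcal E$ is dense in $\mathfrak F$. Indeed, $M$ is dense in $L^2$, so a vector $\xi\perp\mathcal E$ is orthogonal to $\varepsilon(tw)$ for all $t\in\mathbb R$ and $w\in L^2$. Expanding in $t$ gives $\xi_n\perp w^{\otimes n}$, and polarization gives $\xi_n=0$.

### Step 1. $H_{\rm IBC}\subset H_{\mathcal E}^*$

Let $\psi\in D_{\rm IBC}$, $w\in M$ and $\eta=w^{\otimes(n-1)}$. By Lemma 2 we may apply (7) and (8) to $\psi_n$ with this $\eta$. Permutation symmetry and (5) give
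$$\begin{aligned}\langle Lw^{\otimes n},\psi_n\rangle-\langle w^{\otimes n},L\psi_n\rangle
&=n\big(\langle w,\Delta\psi_n^\eta\rangle-\langle\Delta w,\psi_n^\eta\rangle\big)\\
&=ng\big(\langle\eta,A\psi_n\rangle-\langle(Aw)\eta,\psi_{n-1}\rangle\big).\end{aligned}$$
Divide by $n!$ and sum over $n\ge1$. All four series converge, because $A\psi$ and $L\psi=H\psi-gA\psi$ lie in $\mathfrak F$. We obtain
$$\langle L\varepsilon(w),\psi\rangle-\langle\varepsilon(w),L\psi\rangle=g\langle\varepsilon(w),A\psi\rangle-g\langle A\varepsilon(w),\psi\rangle .$$
This says $\langle H\varepsilon(w),\psi\rangle=\langle\varepsilon(w),H\psi\rangle$, as required. In particular, $H_{\mathcal E}$ is symmetric.

### Step 2. $H_{\mathcal E}$ is essentially self-adjoint

Let $h$ be the self-adjoint operator $-\Delta+E_0$ on $H^2(\mathbb R^3)$. For $w\in M$ and $t\in\mathbb R$ put
$$w_t=w-i\int_0^te^{-ish}Lw\,ds .$$
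By the spectral theorem, $w_t-w\in H^2$ and $h(w_t-w)=(e^{-ith}-1)Lw$. Thus $w_t\in M$, the curve $w_t$ is continuous in $D_1$, and
$$i\dot w_t=e^{-ith}Lw=Lw_t .$$
By (11) and the chain rule,
$$\varphi_t=\exp\Big(-ig\int_0^tAw_s\,ds\Big)\,\varepsilon(w_t)\in\mathcal E$$
solves $i\dot\varphi_t=H\varphi_t$. Since $H_{\mathcal E}$ is symmetric, $\|\varphi_t\|$ is constant.

Suppose $H_{\mathcal E}^*\xi=\pm i\xi$. Then $F(t)=\langle\xi,\varphi_t\rangle$ satisfies $F'=\mp F$ and is bounded on $\mathbb R$. Hence $0=F(0)=\langle\xi,\varepsilon(w)\rangle$. As $\mathcal E$ is dense, $\xi=0$.

So both deficiency spaces vanish, and $H_{\mathcal E}^*=\overline{H_{\mathcal E}}$. Together with Step 1 this proves (2). Therefore $H_{\rm IBC}$ is essentially self-adjoint for all $g$ and $E_0$.

### Step 3. Two estimates for $E_0\ge0$

Put $\kappa=g\sqrt{E_0}/4\pi$ and $K=H-g\kappa$. We claim that for $\psi\in\mathcal E$,
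$$\langle\psi,K\psi\rangle\ge0,\qquad4\pi\|(A-\kappa)\psi\|^2\le\langle\psi,K\psi\rangle+\|K\psi\|^2 .\tag{12}$$
For fixed $\psi\in\mathcal E$, all terms are continuous in $E_0$ by (11). So we may assume $E_0>0$.

*The case $g=0$.* Here $K=L$, $\kappa=0$ and $\psi_n\in H^2$, so the first inequality is clear. Since $(2\pi)^{-3}\int_{\mathbb R^3}(|k|^2+|k|^4)^{-1}dk=1/4\pi$, the Cauchy–Schwarz inequality gives
$$4\pi|u(0)|^2\le\int(|k|^2+|k|^4)\,|\hat u(k)|^2\,dk\qquad(u\in H^2(\mathbb R^3)).$$
Apply this in the first variable of $\psi_n$ and use symmetry:
$$4\pi n\|A\psi_n\|^2\le\int\sum_{j=1}^n(|k_j|^2+|k_j|^4)\,|\hat\psi_n|^2\,dk\le\langle\psi_n,L\psi_n\rangle+\|L\psi_n\|^2 .$$
Dividing by $n!$ and summing gives the second inequality.

*General $g$.* Let $v=gf_{\sqrt{E_0}}$. By (10), the formula
$$W\varepsilon(u)=e^{-\langle v,u\rangle-\|v\|^2/2}\,\varepsilon(u+v)\qquad(u\in L^2)$$
preserves inner products, so it defines a unitary operator $W$. It maps $\mathcal E_0=\operatorname{span}\varepsilon(H^2)$ onto $\mathcal E$.

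Let $u\in H^2$. By (3) and (4),
$$L(u+v)=Lu,\qquad-\langle v,Lu\rangle=gu(0),\qquad A(u+v)=u(0)+\kappa .$$
Differentiate the formula for $W\varepsilon(u)$ in the direction $Lu$ and use (11). This gives
$$WL\varepsilon(u)=\big(L+gu(0)\big)W\varepsilon(u)=KW\varepsilon(u).$$
Also $WA\varepsilon(u)=u(0)W\varepsilon(u)=(A-\kappa)W\varepsilon(u)$. Thus $KW=WL$ and $(A-\kappa)W=WA$ on $\mathcal E_0$, and (12) follows from the case $g=0$.

### Step 4. Self-adjointness for $E_0\ge0$

First we note that, for every $E_0$,
$$\psi\mapsto(H\psi,A\psi)\ \text{ is a closed operator from }D_{\rm IBC}\subset\mathfrak F\text{ to }\mathfrak F\oplus\mathfrak F.\tag{13}$$
Indeed, let $\psi^k\in D_{\rm IBC}$ with $\psi^k\to\psi$, $H\psi^k\to\beta$ and $A\psi^k\to\alpha$ in $\mathfrak F$. Then $L\psi^k$ converges, so $\psi^k_n\to\psi_n$ in $D_n$ for each $n$. Continuity of $A$ and $B$ on $D_n$ gives $A\psi=\alpha$ and $B\psi=g\psi$. It follows that $H\psi=\beta$ and $\psi\in D_{\rm IBC}$.

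Now let $E_0\ge0$ and $\psi\in D(\overline{H_{\mathcal E}})$. Choose $\psi^k\in\mathcal E$ with $\psi^k\to\psi$ and $H\psi^k$ convergent. By (12), $A\psi^k$ converges too, so $\psi\in D_{\rm IBC}$ by (13). In view of (2), $H_{\rm IBC}=\overline{H_{\mathcal E}}$ is self-adjoint. The first inequality in (12) passes to the closure and gives $H_{\rm IBC}\ge g^2\sqrt{E_0}/4\pi$. This proves the theorem. ∎

## 5. Complements

### The condition $E_0\ge0$ is sharp

**Proposition 3.** *If $E_0<0$, then $H_{\rm IBC}$ is neither bounded below nor closed.*

*Proof.* For $w\in M$ let $q(w)=\langle w,Lw\rangle+gAw$ and $\varphi=\varepsilon(w)/\|\varepsilon(w)\|$. Differentiating (10) and using (11) gives
$$\langle\varphi,H\varphi\rangle=q(w),\qquad\|H\varphi\|^2=\|Lw\|^2+|q(w)|^2,\qquad\|A\varphi\|=|Aw| .$$
For $v=gf_1$ and $u\in H^2$, identity (5) gives
$$q(v+u)=q(v)+2\operatorname{Re}\langle u,Lv\rangle+\langle u,hu\rangle .\tag{14}$$
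Large multiples of a function $u$ with $\langle u,hu\rangle<0$ show that $H_{\rm IBC}$ is unbounded below.

Next write $E_0=-\lambda^2$ with $\lambda>0$. The smooth function $s(x)=\sin(\lambda|x|)/|x|$ solves $(-\Delta+E_0)s=0$, and $|s|+|\nabla s|=O(1/|x|)$ at infinity. Put $u_R=i\sqrt R\,\chi_Rs$. As $R\to\infty$,
$$\|hu_R\|^2=R\,\|2\nabla\chi_R\cdot\nabla s+s\,\Delta\chi_R\|^2=O(1),\qquad\langle u_R,hu_R\rangle=R\int|\nabla\chi_R|^2s^2=O(1).$$
The middle term of (14) vanishes, because $u_R$ is purely imaginary and $Lv$ is real. So for $w=v+u_R$, the norm $\|H\varphi\|$ stays bounded, while $\|A\varphi\|=|Av+i\lambda\sqrt R|\to\infty$.

If $H_{\rm IBC}$ were closed, (13) and the closed graph theorem would make $A$ bounded in the graph norm of $H_{\rm IBC}$. This is a contradiction. ∎

### The condition $A\psi\in\mathfrak F$ is not redundant

This question is raised after Theorem 1 of [1].

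**Proposition 4.** *Let $g\ne0$, and omit the condition $A\psi\in\mathfrak F$ from the definition of $D_{\rm IBC}$. On the resulting domain, the graph of $H$ is dense in $\mathfrak F\oplus\mathfrak F$. In particular, $H$ is not closable there.*

*Proof.* Fix $\alpha,\beta\in\mathfrak F$ and $\tau>0$, and set $\psi_0=\alpha_0$. Suppose that symmetric $\psi_m\in D_m$, $m<n$, have been chosen and satisfy the boundary conditions. With the notation (9), the function
$$p=-\sum_{I\ne\emptyset}(-1)^{|I|}t_I$$
depends only on these $\psi_m$. By the proof of Lemma 2, it is symmetric and separately regular, and $Bp=g\psi_{n-1}$. In particular, $Ap\in L^2$.

For symmetric $\zeta\in C_c^\infty(\Omega_n)$ and $\eta\in C_c^\infty(\Omega_{n-1})$ put
$$\psi_n=p+\zeta+\sum_{j=1}^n\chi_\sigma(x_j)\,\eta\big((x_i)_{i\ne j}\big).$$
Then $B\psi_n=g\psi_{n-1}$ and $A\psi_n=Ap+\eta$. The last sum tends to $0$ in $L^2$ as $\sigma\to0$. Choosing first $\eta$ and $\zeta$, and then $\sigma$, we can arrange
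$$\|L\psi_{n-1}+gA\psi_n-\beta_{n-1}\|<\tau,\qquad\|\psi_n-\alpha_n\|<\tau .$$
The resulting sequence satisfies $B\psi=g\psi$, $\|\psi-\alpha\|\le\sqrt e\,\tau$ and $\|H\psi-\beta\|\le\sqrt e\,\tau$. ∎

### The general Green identity fails

Proposition 8 of [1] asserts the $n$-particle version of (5) for all symmetric elements of $D_n$ whose boundary values under $A$ and $B$ lie in $L^2$. Here is a counterexample for $n=2$. With $K_0$ the modified Bessel function, let
$$\psi(x,y)=\frac{F(|x|,|y|)}{|x|\,|y|},\qquad F(r,s)=K_0\big(e^{i\pi/4}\sqrt{r^2+s^2}\big).$$
The function $F$ has a logarithmic singularity at the origin and decays exponentially. Away from the origin it solves $F_{rr}+F_{ss}=iF$. So $\psi$ is symmetric and square integrable, and $\Delta\psi=i\psi$ on $\Omega_2$. Since $F$ is smooth and even in $r$ for $s>0$,
$$A\psi=0,\qquad B\psi=-4\pi\,\frac{K_0(e^{i\pi/4}|y|)}{|y|}\in L^2(\mathbb R^3).$$
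The asserted identity, applied to the pair $(\psi,\psi)$, would give $2i\|\psi\|^2=0$.

The argument in [1] takes the inverse of the quotient boundary map to be continuous, which need not hold when its range is not closed. The example does not affect the theorem: $B\psi\notin D_1$, so $\psi$ is not a component of any vector in $D_{\rm IBC}$. The symmetry of $H_{\rm IBC}$, which [1] deduces from that proposition, follows here from (2).
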